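# Limits on Vector and Scalar Polarizations in the Stochastic Gravitational-Wave Background from Orbital Precession

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interferometer searches limit vector and scalar polarizations in the stochastic gravitational-wave background to energy densities of order $10^{-9}$–$10^{-8}$ at 25 Hz. I derive stronger limits on the same quantities in every Lorentz-invariant, ghost-free, unscreened metric theory, with any number of extra fields of any masses. A field that produces vector or longitudinal strain also advances the perigee of a satellite, and both effects scale as its coupling times its squared mass. The measured perigee motion of LAGEOS II then gives $\Omega^V_0<1.8\times10^{-10}$ for vector modes and $\Omega^L_0<2.3\times10^{-10}$ for the longitudinal mode, for every spectral index and any origin of the background. These values are about ten times below the present reach of direct searches. If the true energy density of the waves is below $10^{-5}$ of the critical density, as for compact binaries, stellar collapse and relativistic relics, the limits become $\Omega^V_0<5.2\times10^{-15}$, $\Omega^L_0<6.9\times10^{-15}$, and $\Omega^S_0<4.8\times10^{-10}$ for the full scalar sector.

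---

*Introduction.* – The polarization of gravitational waves is a test of general relativity. A metric theory permits up to six polarizations [1]. For a wave moving along $\hat z$, the strain is $\sum_a h_a\hat e_a$, with

$$
\begin{aligned}
\hat e_+&=\hat x\hat x-\hat y\hat y, & \hat e_x&=\hat x\hat z+\hat z\hat x, & \hat e_b&=\hat x\hat x+\hat y\hat y,\\
\hat e_\times&=\hat x\hat y+\hat y\hat x, & \hat e_y&=\hat y\hat z+\hat z\hat y, & \hat e_l&=\hat z\hat z .
\end{aligned}\tag{1}
$$

The columns contain the tensor, vector and scalar modes. Only the first column occurs in general relativity.

The LIGO and Virgo Collaborations first searched the stochastic background for the other modes in their O1 data [2], using the method of Ref. [3]. They found $\Omega_0^V<6.35\times10^{-8}$ and $\Omega_0^S<1.08\times10^{-7}$ at $f_0=25$ Hz. The third observing run lowered these limits to $7.9\times10^{-9}$ and $2.1\times10^{-8}$ [4].

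Analyses of the fourth run have followed [5,6]. The latest gives $2.0\times10^{-9}$ for a tensor background of spectral index $2/3$ and $2.8\times10^{-9}$ for a flat one [6]. The vector and scalar limits of Refs. [2,4] are weaker than their tensor limits, so I use $2\times10^{-9}$ as a benchmark for the present direct reach in any polarization.

These limits concern *canonical* energy densities, which are measures of strain power. Their relation to true energy depends on the theory [2], and Isi and Stein computed it in several examples, including massive gravity [7]. The polarizations and detector responses of massive waves are also treated in Refs. [8,9].

The idea that fifth-force tests restrict observable scalar waves is well established [10,11]. The closest work is that of Takeda *et al.* [12], who combined the Cassini experiment with an energy argument to bound luminal scalar signals from individual mergers. Fifth-force limits have also been compared with interferometer sensitivities for a single spin-2 dark-matter field [13].

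In this Letter, I show that one satellite measurement bounds the vector and longitudinal backgrounds for all mass spectra at once. The main result is an integral inequality, Eq. (11), which holds for any spectral shape. I first list the measurements used, then derive the inequality, and finally give the limits. Supporting calculations are in the Supplement.

*Data.* – The vector and longitudinal limits use one orbital measurement. From 13 years of laser ranging, Lucchesi and Peron found that the relativistic perigee advance of LAGEOS II, about $3.3\times10^3$ mas/yr, agrees with general relativity. Their statistical error is 0.2% and their systematic error is 2.5% [14].

I add these errors linearly, double the sum, and round up. This allows an anomalous advance of 5.5%, or 182 mas/yr. The semimajor axis is $a=12162$ km, and the satellite completes 2364 orbits per year. The anomalous advance per orbit therefore obeys

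$$
\Delta\varpi\le\pi\delta,\qquad \delta=1.2\times10^{-10}, \tag{2}
$$

where the right side corresponds to 184 mas/yr.

The limit on the full scalar sector uses three more measurements:

- Lunar ranging confirms the 19.2 mas/yr geodetic precession with fractional deviation $-0.0019\pm0.0064$ [15]. This limits an anomalous lunar perigee rate to 0.3 mas/yr [16].
- The anomalous perihelion rate of Mars is $-0.00020\pm0.00037$ mas/yr [17].
- Cassini gives $\gamma-1=(2.1\pm2.3)\times10^{-5}$ [18]. I discard the favorable central value and use $(1-\gamma)/2\le2.3\times10^{-5}$.

For the Moon and Mars, Eq. (2) would allow 1.0 and 0.04 mas/yr. It therefore holds for all three orbits. I take the published error budgets at face value, including the allowance for Earth's gravity field in Ref. [14].

The last input is the true energy density $E$ of the waves, in units of the critical density $\rho_c$, with $H_0=68\ \mathrm{km\,s^{-1}Mpc^{-1}}$. Waves have nonnegative pressure and cannot serve as dark energy. Hence $E\le1/3$ whatever their origin [19]. Compact binary mergers, stellar collapse and relativistic relics of the early Universe each satisfy $E\le10^{-5}$ (see the Supplement).

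*Method.* – I make three assumptions about gravity:

1. Matter and light couple to a single metric.
2. The theory linearized about flat space is Poincaré invariant and has no ghosts or tachyons.
3. The extra fields are unscreened, so the linear theory describes them in the solar system.

The background is taken to be stationary and homogeneous. It need not be isotropic, Gaussian, unpolarized or luminal, and its polarizations may be correlated.

The precise content of the second assumption is the standard spectral decomposition of the metric perturbation [20]. Up to gauge terms,

$$
\frac{h_{\mu\nu}}{\sqrt{32\pi G}}=\sqrt{g_0}\,H^{(0)}_{\mu\nu}
+\sum_{\text{spin }2}\sqrt{\frac{3g_n}{4}}\,H^{(n)}_{\mu\nu}
+\sum_{\text{spin }0}\sqrt{\frac{g_n}{2}}\,\eta_{\mu\nu}\phi_n . \tag{3}
$$

Here $H^{(0)}$ is the massless graviton, the $H^{(n)}$ are Fierz–Pauli fields with $m_n>0$, and the $\phi_n$ are scalars with $m_n\ge0$. All fields are canonically normalized, and every $g_n\ge0$. Sums may be replaced by integrals over a continuum. I set $c=1$, measure masses as inverse lengths, and let $G$ be the laboratory value of Newton's constant.

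With this normalization, the potential of a point mass is

$$
-\frac{GM}{r}\Big(g_0+\sum_n g_ne^{-m_nr}\Big). \tag{4}
$$

The canonical spectra of Ref. [2] are

$$
\Omega^A(f)=\frac{2\pi^2}{3H_0^2}f^3S_h^A(f). \tag{5}
$$

For $A=V$, $S_h^A$ is the summed power in $h_x$ and $h_y$. For $A=L$ it is the power in $h_l$. For $A=S$ it is the power in $h_b-h_l$, the combination that interferometers measure. The scalar limits below also hold for the summed power in $h_b$ and $h_l$.

Let $\mathcal E(f)$ be the true energy density of the extra fields per unit $\ln f$, divided by $\rho_c$, so that $E=\int\mathcal E\,d\ln f$. Write $\omega=2\pi f$ and define

$$
Z(f)=\sum_{m_n<\omega}g_n\frac{m_n^2}{\omega^2}. \tag{6}
$$

Evaluating the strain of each helicity state gives

$$
\Omega^V(f)\le\tfrac34Z(f)\,\mathcal E(f),\qquad \Omega^L(f)\le Z(f)\,\mathcal E(f). \tag{7}
$$

The same products $g_nm_n^2$ control the perigee advance. Every Yukawa term in Eq. (4) advances the perigee, so the terms cannot cancel. Equation (2) for LAGEOS II implies

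$$
\sum_n g_n(m_na)^2\,q(m_n)\le\delta,\qquad q(m)=e^{-ma}\,\frac{\sinh mr_*}{mr_*}, \tag{8}
$$

where $r_*=0.368\,a$ accounts for the size of the Earth. Equations (7) and (8) are derived in the Supplement.

Since $r_*<a$, the function $q$ decreases monotonically to zero. Keeping only the terms with $m_n<\omega$ gives

$$
Z(f)\le\frac{\delta}{(\omega a)^2q(\omega)} . \tag{9}
$$

In particular, $\Omega^V(f_0)\le5.9\times10^{-10}\,\mathcal E(f_0)$. A very light field escapes the perigee measurement, but its vector strain power is reduced by the same factor $m_n^2$.

Equation (9) cannot be saturated at all frequencies together, because all fields share the allowance $\delta$. The following result takes this into account. With $x=\omega a$ and $y=\omega r_*$, define the positive kernel

$$
J(f)=-x^2\,\omega\,q'(\omega)=x^2e^{-x}\left[(1+x)\frac{\sinh y}{y}-\cosh y\right]. \tag{10}
$$

**Theorem.** *Under assumptions 1–3 and Eq. (2), every stationary, homogeneous background satisfies*

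$$
\left[\int\sqrt{J\,\Omega^V}\;d\ln f\right]^2\le\frac34\,\delta E,\qquad
\left[\int\sqrt{J\,\Omega^L}\;d\ln f\right]^2\le\delta E . \tag{11}
$$

*Proof.* All terms are nonnegative, so the sum in Eq. (6) can be exchanged with the frequency integral:

$$
\int ZJ\,d\ln f=\sum_n g_n(m_na)^2\int_{m_n}^\infty[-q'(\omega)]\,d\omega
=\sum_n g_n(m_na)^2q(m_n)\le\delta .
$$

By Eq. (7), $\sqrt{J\Omega^V}\le\sqrt{3/4}\,\sqrt{ZJ}\,\sqrt{\mathcal E}$. Integrating and applying the Cauchy–Schwarz inequality gives the first bound. The second follows in the same way without the factor $3/4$. ∎

The breathing mode has no mass suppression, so it requires tests at longer ranges. Adding the lunar, Martian and Cassini measurements gives, as shown in the Supplement,

$$
\int_{20\,\mathrm{Hz}}^{40\,\mathrm{Hz}}\Omega^S\,d\ln f\le2.7\times10^{-5}E . \tag{12}
$$

*Results.* – To compare with direct searches, take $\Omega^A(f)=\Omega_0^A(f/f_0)^{\alpha_A}$. This form is needed only between 20 and 40 Hz. In that band, the Supplement shows that

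$$
J(f)\ge0.547\,(f/f_0)^{-2.65},\qquad
\int_{20\,\mathrm{Hz}}^{40\,\mathrm{Hz}}(f/f_0)^{\beta}\,d\ln f\ge0.565\quad\text{for all real }\beta. \tag{13}
$$

Setting $\beta=(\alpha_A-2.65)/2$, the left sides of Eq. (11) are at least $0.547\times0.565^2\,\Omega_0^A>0.174\,\Omega_0^A$. Setting $\beta=\alpha_S$, the left side of Eq. (12) is at least $0.565\,\Omega_0^S$. Therefore, for every choice of spectral indices,

$$
\boxed{\;\Omega_0^V\le5.2\times10^{-10}E,\qquad \Omega_0^L\le6.9\times10^{-10}E,\qquad \Omega_0^S\le4.8\times10^{-5}E.\;} \tag{14}
$$

No prior on amplitude, index or mass enters. Table I lists the resulting limits.

**Table I.** Upper limits at 25 Hz. The O1 and O3 entries are 95% credible limits with log-uniform priors. The last two rows follow from Eq. (14), with solar-system errors taken at two standard deviations or more.

| | $\Omega_0^V$ | $\Omega_0^L$ | $\Omega_0^S$ |
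|---|---|---|---|
| O1 [2] | $6.35\times10^{-8}$ | – | $1.08\times10^{-7}$ |
| O3 [4] | $7.9\times10^{-9}$ | – | $2.1\times10^{-8}$ |
| O4 benchmark (tensor limit of Ref. [6]) | $2\times10^{-9}$ | – | $2\times10^{-9}$ |
| This work, any origin ($E\le1/3$) | $1.8\times10^{-10}$ | $2.3\times10^{-10}$ | $1.6\times10^{-5}$ |
| This work, $E\le10^{-5}$ | $5.2\times10^{-15}$ | $6.9\times10^{-15}$ | $4.8\times10^{-10}$ |

For a background of arbitrary origin, the vector limit is 350 times below that of Ref. [2] and 11 times below the present benchmark. It scales linearly with $\delta$, so it would remain below the benchmark even if the LAGEOS II error were ten times larger.

For $E\le10^{-5}$, the vector limit is more than five orders of magnitude below the benchmark. The scalar limit is then four times below the benchmark and over 40 times below the O3 scalar limit. The longitudinal mode, which quadrupole detectors cannot separate from the breathing mode, receives its own limit.

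The vector coefficient in Eq. (14) is close to optimal for these inputs. The Supplement gives a theory and a background that satisfy them and have $\Omega_0^V>3.0\times10^{-10}E$.

The comparison has several limitations. First, direct searches do not require assumptions 2 and 3, so they remain the relevant limits for Lorentz-violating or screened theories. Second, I do not improve the tensor limit, or the full scalar limit when $E$ is of order unity. Third, homogeneity excludes fields bound in the Galactic halo. Finally, a direct search at a fixed, steeply positive index draws on frequencies far above 25 Hz and can give a smaller $\Omega_0$ than the any-origin row.

*Conclusion.* – In Lorentz-invariant, ghost-free, unscreened metric gravity, the vector strain produced by a given wave energy is bounded by the perigee motion of LAGEOS II. The bound is uniform over the number and masses of the extra fields. It places every homogeneous power-law vector background below $1.8\times10^{-10}$ at 25 Hz, and those from the usual source classes below $5.2\times10^{-15}$.

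This also sharpens the meaning of a future detection. A homogeneous vector background at current sensitivity would exclude this entire class of theories along with general relativity.

---

# Supplement

## Strain and Energy of the Modes

Equation (3) contains only spins 0 and 2 for the following reason. In the rest frame of a massive excitation, $h_{0\mu}$ can be gauged away. The remaining symmetric tensor $h_{ij}$ consists of a spin-2 part and a trace. For a massless excitation, a finite-dimensional unitary representation of the little group is trivial on null rotations. This leaves only the tensor and breathing polarizations [1].

The interaction is $\frac12h_{\mu\nu}T^{\mu\nu}$. Exchange between conserved sources gives $8\pi G/(k_\mu k^\mu+m^2)$ times

$$
g_0\big(T_{\mu\nu}T'^{\mu\nu}-\tfrac12TT'\big),\qquad
\tfrac34g_n\big(T_{\mu\nu}T'^{\mu\nu}-\tfrac13TT'\big),\qquad
\tfrac12g_nTT' \tag{S1}
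$$

for the graviton, a massive spin-2 field and a scalar, respectively [20]. For static masses each expression equals $\frac12 g\,T_{00}T'_{00}$, which gives Eq. (4). For light, $T'=0$, and the three strengths become $g_0$, $\frac34g_n$ and $0$.

Now take a wave with $k^\mu=(\omega,0,0,k)$, and let $\mu=m/\omega\le1$. Its longitudinal unit vector is

$$
\epsilon_L^\nu=\frac{(k,0,0,\omega)}{m}=\frac{k}{m\omega}\,k^\nu+(0,0,0,\mu). \tag{S2}
$$

Terms of the form $k_{(\mu}\xi_{\nu)}$ in the metric are pure gauge. Passing to the synchronous gauge, in which the detector strain is defined, therefore replaces $\epsilon_L$ by $\mu\hat z$. The unit-normalized spin-2 polarizations of helicity one and zero become

$$
\frac{\hat x\epsilon_L+\epsilon_L\hat x}{\sqrt2}\to\frac{\mu\,\hat e_x}{\sqrt2},\qquad
\frac{2\epsilon_L\epsilon_L-\hat x\hat x-\hat y\hat y}{\sqrt6}\to\frac{2\mu^2\hat e_l-\hat e_b}{\sqrt6}, \tag{S3}
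$$

and likewise for $\hat e_y$. The helicity-two states give only tensor strain.

For a scalar, the identity $\eta=\hat x\hat x+\hat y\hat y+\epsilon_L\epsilon_L-kk/m^2$ gives

$$
\eta\to\hat e_b+\mu^2\hat e_l , \tag{S4}
$$

which also holds at $m=0$.

A canonically normalized amplitude $\psi$ carries true energy density $\langle\dot\psi^2\rangle$. Equation (5) assigns the canonical energy density $\langle\dot h_a^2\rangle/16\pi G$ to a strain amplitude $h_a$. Combining Eqs. (3), (S3) and (S4) gives these ratios of canonical to true energy:

| State | $V$ | $L$ | $S$ |
|---|---|---|---|
| Spin 2, helicity $\pm1$ | $\frac34g\mu^2$ | 0 | 0 |
| Spin 2, helicity 0 | 0 | $g\mu^4$ | $\frac14g(1+2\mu^2)^2$ |
| Spin 0 | 0 | $g\mu^4$ | $g(1-\mu^2)^2$ |

At a given frequency and direction, each strain amplitude is a linear combination $\sum_nc_n\psi_n$ of fields with $m_n<\omega$. For any correlations between the fields,

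$$
\Big\langle\big|\sum_nc_n\psi_n\big|^2\Big\rangle\le\sum_n|c_n|^2\;\sum_n\langle|\psi_n|^2\rangle .
$$

Summing over directions and polarizations bounds $\Omega^A/\mathcal E$ by the sum over fields of the entries in column $A$. Since $\mu^4\le\mu^2$, this proves Eq. (7).

Let $\sigma_n=1$ for spin 0 and $\sigma_n=1/4$ for spin 2. Each entry in the last column is at most $\sigma_ng_n+2g_n\mu^2$, so

$$
\Omega^S(f)\le\Big[\sum_{m_n<\omega}\sigma_ng_n+2Z(f)\Big]\mathcal E(f). \tag{S5}
$$

If the powers in $h_b$ and $h_l$ are added instead, the entries are $\frac14g(1+4\mu^4)$ and $g(1+\mu^4)$. They obey the same bound.

## Orbital Precession

Outside a spherical body, the acceleration is $GMw(r)/r^2$, with

$$
w(r)=g_0+\sum_ng_nF_n(1+m_nr)e^{-m_nr},\qquad F_n=\Big\langle\frac{\sinh m_ns}{m_ns}\Big\rangle\ge1 . \tag{S6}
$$

The average is over the body's mass, and $s$ is the distance from its center. Attractive Yukawa forces fall faster than $r^{-2}$, and $G$ is measured at laboratory distances. Hence $w\le1$ on the orbits considered.

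For a nearly circular orbit of radius $a$, the squared ratio of radial to orbital frequency is $1+aw'/w$. Using $(1-t)^{-1/2}\ge1+t/2$ and $w\le1$,

$$
\Delta\varpi=2\pi\big[(1+aw'/w)^{-1/2}-1\big]\ge-\pi aw'
=\pi\sum_ng_nF_n(m_na)^2e^{-m_na}. \tag{S7}
$$

This is the usual Yukawa precession [16], summed over fields.

At first order in the perturbing force, an eccentricity $e$ multiplies each term by $2\sqrt{1-e^2}\,I_1(m_nae)/(m_nae)$, where $I_1$ is a modified Bessel function [21]. This factor is at least $\sqrt{1-e^2}$, which exceeds 0.9998 for LAGEOS II and 0.995 for the Moon and Mars. The margins in Eq. (2) cover the difference.

The function $\sinh\sqrt u/\sqrt u$ is increasing and convex, since its power series has positive coefficients. Jensen's inequality therefore gives $F_n\ge\sinh(m_nr_*)/(m_nr_*)$ whenever $r_*^2\le\langle s^2\rangle$.

The Earth's moment of inertia exceeds $0.330\,MR^2$, with $R=6371$ km [22]. Thus $\langle s^2\rangle>\frac32(0.330)R^2>(4480\ \mathrm{km})^2$. The choice $r_*=0.368\,a=4476$ km is admissible, and Eq. (8) follows.

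## Total Scalar Coupling

For $0.018\le x\le13$, one has $x^2e^{-x}>3\times10^{-4}$. By Eqs. (2) and (S7), each orbit limits the total strength of fields with $m_na$ in this interval to $\delta/(3\times10^{-4})=4\times10^{-7}$. The corresponding ranges $1/m_n$ overlap:

| Orbit | $a$ (km) | Ranges covered (km) |
|---|---|---|
| LAGEOS II | $1.216\times10^4$ | $940$ to $6.7\times10^5$ |
| Moon | $3.844\times10^5$ | $3.0\times10^4$ to $2.1\times10^7$ |
| Mars | $2.279\times10^8$ | $1.8\times10^7$ to $1.26\times10^{10}$ |

All fields with ranges between 940 km and 84 AU therefore have total strength $g_{\rm mid}\le1.2\times10^{-6}$. Fields of shorter range do not propagate below 40 Hz, where $1/\omega>1190$ km.

Let $L_0$ and $L_2$ be the total strengths of the spin-0 and spin-2 fields with ranges above 84 AU. The Cassini experiment took place within 8.5 AU of the Sun, where these fields have $(1+mr)e^{-mr}\ge0.994$. The strength governing orbits thus obeys

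$$
w\ge g_0+0.994\,(L_0+L_2).
$$

By Eq. (S1), the strength governing light deflection obeys

$$
w_\gamma\le g_0+\tfrac34L_2+g_{\rm mid}.
$$

The experiment measures $w_\gamma/w=(1+\gamma)/2$. Subtracting the two inequalities gives

$$
0.97\big(L_0+\tfrac14L_2\big)-g_{\rm mid}\le w-w_\gamma=w\,\frac{1-\gamma}{2}\le2.3\times10^{-5}. \tag{S8}
$$

Hence $L_0+L_2/4\le2.5\times10^{-5}$.

Between 20 and 40 Hz, $(\omega a)^2q(\omega)$ decreases from 0.27 to 0.022, so Eq. (9) gives $Z<6\times10^{-9}$. The bracket in Eq. (S5) is then at most

$$
2.5\times10^{-5}+1.2\times10^{-6}+1.2\times10^{-8}<2.7\times10^{-5},
$$

which proves Eq. (12).

The extra fields also change the relativistic precessions, by a fraction of the order of their total strength. Those precessions are below $1.3\times10^{-7}$ rad per orbit. Including this effect adds only about $10^{-4}$ of the total strength to the bound on $g_{\rm mid}$, so it cannot offset the first term of Eq. (S8). The total strength is then at most about $10^{-4}$. The resulting rate shifts, about 0.4 mas/yr for LAGEOS II and 0.002 mas/yr for the Moon and Mars, are within the margins of Eq. (2).

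## Power-Law Spectra

Between 20 and 40 Hz, $x$ runs from 5.098 to 10.196, and $y=0.368x$ lies in $[1.87,3.76]$. With $p=1/0.368$, Eq. (10) becomes

$$
J=\tfrac12x^2e^{-0.632x}\left[p-1+\frac{1-e^{-2y}\{(p+1)y+1\}}{y}\right]. \tag{S9}
$$

The quantity $e^{-2y}\{(p+1)y+1\}$ decreases on this interval and is below 0.19. The bracket therefore exceeds $1.717+0.81/3.76>1.92$, and

$$
J\ge0.96\,x^2e^{-0.632x}.
$$

The logarithm of the right side is concave in $\ln f$, so it lies above its chord. The right side exceeds 0.99 at 20 Hz and 0.158 at 40 Hz. Since $0.99\times2^{-2.65}<0.158$,

$$
J\ge0.99\,(f/20\ \mathrm{Hz})^{-2.65}\ge0.547\,(f/f_0)^{-2.65}.
$$

The integral in Eq. (13) equals $(1.6^\beta-0.8^\beta)/\beta$ and is convex in $\beta$. Its values at $\beta=-3$, $-3.5$ and $-4$ are 0.56966, 0.56876 and 0.57220. Convexity places the minimum in $[-4,-3]$ and bounds it below by $0.56876-(0.57220-0.56876)>0.565$. This completes the proof of Eq. (13).

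To see that the vector limit is nearly optimal, take one spin-2 field with $m=2\pi\times20$ Hz and $g=3.9\times10^{-10}$. The Earth is centrally condensed, so $F$ is below the uniform-sphere value 1.93. Then $gF(ma)^2e^{-ma}<\delta$, and the other three measurements are unaffected.

Populate only the helicity-one states, with $\Omega^V=\Omega_0^V(f/f_0)^{-6.5}$ above 20 Hz. The true energy density is

$$
E=\int_{20\,\mathrm{Hz}}^\infty\frac{\Omega^V\,d\ln f}{\frac34g\,(20\ \mathrm{Hz}/f)^2}
=\frac{1.25^{6.5}}{4.5}\,\frac{\Omega_0^V}{\frac34g}.
$$

This gives $\Omega_0^V=3.09\times10^{-10}E$, within a factor of 1.7 of Eq. (14).

## Energy Budgets

*Compact binaries.* The critical density is $1.28\times10^{20}M_\odot\,\mathrm{Gpc}^{-3}$. Suppose, generously, that mergers occur at $10^3\ \mathrm{Gpc^{-3}yr^{-1}}$ for 13.8 Gyr, and that each emits $50M_\odot$ into the extra fields. Even without redshift losses, $E=5.4\times10^{-6}$.

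*Stellar collapse and neutron stars.* The binding energy released in forming all neutron stars is about $10^{-5.2}\rho_c$ [23]. This bounds the emission that their formation and spin-down can power.

*Relics.* The limit $\Delta N_{\rm eff}<0.3$ [19] restricts radiation present before recombination to $3.6\times10^{-6}\rho_c$ today. For a massive wave, it is the momentum that redshifts like the energy of radiation. The limit therefore applies to $\int v\,\mathcal E\,d\ln f$, where $v$ is the present group velocity. Relics with $v\ge0.4$ have $E<10^{-5}$.

For a superposition of these sources, the budgets add in Eq. (14).
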